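\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IV}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgbar}{\overline{\mathfrak g}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fhbar}{\overline{\mathfrak h}}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\KS}{KS}

\title[Unobstructed complex parallelisable nilmanifolds]
{A short proof of the unobstructedness criterion for complex parallelisable nilmanifolds}
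\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paulsen, Rollenske and Wehler proved that the Kuranishi space of a compact complex parallelisable nilmanifold is smooth exactly when its Lie algebra is pseudo-free and isomorphic to its conjugate. We deduce this directly from Kuranishi's equations, with no input on the cohomology or the deformations of nilmanifolds.

An integration by parts shows that the Kuranishi space is cut out by the conjugates of the relations of the Lie algebra. Both conditions in the criterion then come from a single inclusion of ideals.
\end{abstract}

\maketitle

\section{Introduction}

In the theory initiated by Kodaira and Spencer \cite{KS58}, the small deformations of a compact complex manifold $X$ are parametrised by a germ of a complex space, the Kuranishi space $\Kur(X)$ \cite{Kur62}. When this germ is smooth, the deformations of $X$ are called \emph{unobstructed}.

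Complex parallelisable nilmanifolds, the compact quotients of simply connected complex nilpotent Lie groups by lattices, show both kinds of behaviour. Nakamura \cite{Nak75} found that the Iwasawa manifold is unobstructed. Rollenske \cite{Rol11} proved that their Kuranishi spaces are given by polynomial equations and are often singular, and he settled the $2$-step case. The complete answer is due to Paulsen, Rollenske and Wehler. Following them, we call a finite-dimensional nilpotent Lie algebra \emph{pseudo-free} if it is a free object in some variety of Lie algebras.

\begin{mainthm}[{\cite{PRW24}}]\label{thm: criterion}
The deformations of a compact complex parallelisable nilmanifold $X$ with Lie algebra $\fg$ are unobstructed if and only if $\fg$ is pseudo-free and isomorphic, as a complex Lie algebra, to its conjugate $\fgbar$.
\end{mainthm}

The purpose of this note is to give a simpler proof. We read the criterion off from explicit equations for $\Kur(X)$. For a Lie polynomial $r$, let $\bar r$ be the polynomial with conjugated coefficients.

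\begin{mainthm}\label{thm: equations}
Let $X$ be a compact complex parallelisable nilmanifold, let $x_1,\dots,x_m$ be any generators of its Lie algebra $\fg$, and let $\fh$ be the ideal of relations among them. Let $Z\subset\fg^m$ be the possibly non-reduced complex space defined by
\[
\bar r(a_1,\dots,a_m)=0\qquad\text{for all } r\in\fh .
\]
Then $\Kur(X)$ and $Z$ have isomorphic completed local rings at $0$. In particular, $X$ is unobstructed if and only if $Z$ is smooth at $0$.
\end{mainthm}

The only earlier proof of Theorem~\ref{thm: criterion} known to us is the one in \cite{PRW24}. It builds on Sakane's theorem that invariant forms compute the Dolbeault cohomology of $X$ \cite{Sak76} (see \cite{HST26} for a recent generalisation), on the resulting reduction of Kuranishi's recursion to invariant forms \cite{Rol11}, and on the termination of this recursion \cite[Theorem~4.5]{Rol11}. Summing the series turns unobstructedness into an extension property for maps from generators of $\fgbar$ to $\fg$. This property is then matched with the two conditions by means of two lemmas on endomorphisms and isomorphisms of pseudo-free Lie algebras.

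None of these results is needed below. The one theorem we quote is Kuranishi's description of $\Kur(X)$ for an arbitrary compact complex manifold. Two observations make this possible.
\begin{enumerate}
\item The vector fields in $\fg$ commute with those in $\fgbar$. A one-line computation then shows that a $\delbar^*$-closed $(0,1)$-form is invariant as soon as its $\delbar$-differential is (Lemma~\ref{lem: invariant}). This takes the place of the cohomological reduction.
\item For a minimal set of generators the equations of $Z$ have no linear terms, so smoothness forces them to vanish identically. This gives
\[
\{\text{conjugated relations}\}\subset\{\text{identities of }\fg\}\subset\{\text{relations}\},
\]
and the three sets agree because conjugation is an involution. There is no series to sum and no isomorphism to construct or normalise.
\end{enumerate}

We do keep one idea from \cite{PRW24}: on invariant forms, the Maurer--Cartan equation describes Lie algebra homomorphisms $\fgbar\to\fg$. It relies on a formula for the bracket from \cite[Section~4]{Rol11}, and we repeat the computation in \eqref{eq: hom}. Theorem~\ref{thm: equations} could also be extracted from these two papers; our contribution is the direct route to it and the way it is used. For closed forms, Lemma~\ref{lem: invariant} amounts to Kodaira's computation of $h^{0,1}(X)$, recorded in \cite{Nak75}, and the method of computing with the Laplacian in an invariant frame is classical. The classification of pseudo-free Lie algebras in \cite{PRW24} is a separate result, which we do not discuss.

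Section~\ref{sect: algebra} fixes the algebraic terminology. Both theorems are proved in Section~\ref{sect: geometry}.

\section{Relations and identities in Lie algebras}\label{sect: algebra}

All Lie algebras are complex. Let $\ff$ be the free Lie algebra on $\xi_1,\dots,\xi_m$, whose elements we call Lie polynomials. For a finite-dimensional nilpotent Lie algebra $\fg$, each $r\in\ff$ defines a polynomial map $\fg^m\to\fg$, $a\mapsto r(a)$. Given generators $x=(x_1,\dots,x_m)$ of $\fg$, the ideals of \emph{relations} and of \emph{identities} are
\[
\fh=\{r\in\ff\mid r(x)=0\},\qquad
\fv=\{r\in\ff\mid r(a)=0\text{ for all }a\in\fg^m\}.
\]
Thus $\fg\cong\ff/\fh$ and $\fv\subset\fh$.

A \emph{variety} $\IV$ is the class of all Lie algebras satisfying a given set of identities. A member $\fg$ of $\IV$ is \emph{free} in $\IV$ on the generators $x$ if every relation among them is an identity of all members of $\IV$; see \cite[Chapter~4]{Bah21}. (Finite tuples suffice here: free generators of $\fg\neq0$ are linearly independent, because $\fg$ satisfies no non-trivial linear identity.) We can therefore restate the definition as follows:
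\begin{equation}\label{eq: pseudo-free}
\fg\text{ is pseudo-free}\iff \fh=\fv\text{ for some choice of generators.}
\end{equation}
Indeed, if $\fg$ is free in $\IV$, then $\fh\subset\fv$ because $\fg\in\IV$. If $\fh=\fv$, then $\fg$ lies in the variety defined by $\fh$ and is free in it.

The conjugate Lie algebra comes with an antilinear bijection $\fg\to\fgbar$, $y\mapsto\bar y$, which preserves brackets. Likewise, $r\mapsto\bar r$ is the antilinear involution of $\ff$ which preserves brackets and fixes the $\xi_i$. From $\overline{r(a)}=\bar r(\bar a)$ we see that the ideal of identities of $\fgbar$ is $\overline\fv$, and that the generators $\bar x_1,\dots,\bar x_m$ give a presentation
\begin{equation}\label{eq: conjugate}
\fgbar\cong\ff/\fhbar .
\end{equation}

\section{Kuranishi spaces of complex parallelisable nilmanifolds}\label{sect: geometry}

\subsection{Kuranishi's equations}

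Let $X$ be a compact hermitian manifold. We write $\KS^q$ for the space of smooth $(0,q)$-forms with values in the holomorphic tangent bundle, $[\cdot,\cdot]$ for the Schouten bracket, and $H$ for the harmonic projection. The Kuranishi space is a germ at $0$ in the space of harmonic elements of $\KS^1$. It parametrises the small solutions $\Phi\in\KS^1$ of
\begin{equation}\label{eq: Kuranishi}
\delbar\Phi+\tfrac12[\Phi,\Phi]=0,\qquad \delbar^*\Phi=0 .
\end{equation}

To account for a possibly non-reduced structure, we state this with coefficients. Let $A=\IC\oplus\fm$ be a local Artinian $\IC$-algebra with maximal ideal $\fm$. An \emph{$A$-point} of a germ $(S,0)$ is a local $\IC$-algebra homomorphism $\mathcal O_{S,0}\to A$. The functor of $A$-points determines the completion of $\mathcal O_{S,0}$, and hence whether the germ is smooth.

\begin{thm}[Kuranishi]\label{thm: Kuranishi}
The map $\Phi\mapsto H\Phi$ is a bijection, natural in $A$, from the solutions of \eqref{eq: Kuranishi} in $\KS^1\otimes\,\fm$ to the $A$-points of $\Kur(X)$.
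\end{thm}

This is the construction of $\Kur(X)$ in \cite{Kur65}. For the version with Artinian coefficients see \cite{GM90} or \cite[Proposition~4.6]{Man99}.

\subsection{Invariant forms}

From now on $X=\Gamma\backslash G$, where $G$ is a simply connected complex nilpotent Lie group and $\Gamma$ is a lattice. Left-invariant vector fields on $G$ descend to $X$. Those of type $(1,0)$ form the Lie algebra $\fg$, and those of type $(0,1)$ form $\fgbar$. The former are holomorphic, so
\[
[\fg,\fgbar]=0 .
\]
They also trivialise the holomorphic tangent bundle. Hence $\KS^0=C^\infty(X,\fg)$, and an element $\varphi\in\KS^q$ is a linear map $\Lambda^q\fgbar\to C^\infty(X,\fg)$. We call $\varphi$ \emph{invariant} if all its values are constant functions. Letting vector fields differentiate $\fg$-valued functions componentwise, we have for $u\in\KS^0$, $\varphi\in\KS^1$ and $y,z\in\fg$
\begin{equation}\label{eq: delbar}
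\delbar u(\bar y)=\bar y\,u,\qquad
\delbar\varphi(\bar y,\bar z)=\bar y\,\varphi(\bar z)-\bar z\,\varphi(\bar y)-\varphi([\bar y,\bar z]).
\end{equation}

Give $X$ the hermitian metric for which a basis $e_1,\dots,e_n$ of $\fg$ is orthonormal. Since $G$ is unimodular, the volume form is preserved by right translations, which are the flows of the real left-invariant vector fields. Integration by parts thus shows that the formal adjoint of $\bar e_j$ is $-e_j$, and so
\begin{equation}\label{eq: adjoint}
\delbar^*\varphi=-\sum_j e_j\,\varphi(\bar e_j)\qquad\text{for }\varphi\in\KS^1 .
\end{equation}

For $\alpha,\beta\in\fgbar^*$ and $y,z\in\fg$, the Schouten bracket is
\[
[\alpha\otimes y,\beta\otimes z]=\alpha\wedge\beta\otimes[y,z]+\alpha\wedge L_y\beta\otimes z+\beta\wedge L_z\alpha\otimes y ,
\]
and the two Lie derivatives vanish because $[\fg,\fgbar]=0$. Hence the bracket of invariant $1$-forms is invariant. Together with \eqref{eq: delbar} and \eqref{eq: adjoint} we obtain, for every invariant $\Phi\in\KS^1\otimes A$,
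\begin{equation}\label{eq: hom}
\bigl(\delbar\Phi+\tfrac12[\Phi,\Phi]\bigr)(\bar y,\bar z)=[\Phi(\bar y),\Phi(\bar z)]-\Phi([\bar y,\bar z]),
\qquad \delbar^*\Phi=0 .
\end{equation}

The next lemma contains all the analysis on $X$ that we need.

\begin{lem}\label{lem: invariant}
Let $\varphi\in\KS^1$. If $\delbar^*\varphi=0$ and $\delbar\varphi$ is invariant, then $\varphi$ is invariant.
\end{lem}

\begin{proof}
Let $\fg_1=\fg$ and $\fg_{k+1}=[\fg,\fg_k]$. We show by descending induction on $k$ that $u=\varphi(\bar z)$ is constant for all $z\in\fg_k$. For large $k$ this holds because $\fg_k=0$.

Let $z\in\fg_k$. Each $\varphi([\bar e_j,\bar z])$ is constant by induction, so by \eqref{eq: delbar} the functions $\bar e_ju$ and $\bar z\,\varphi(\bar e_j)$ differ by a constant. As $e_j$ commutes with $\bar z$, we get
\[
\delbar^*\delbar u=-\sum_j e_j\,\bar e_j\,u=-\sum_j e_j\,\bar z\,\varphi(\bar e_j)=\bar z\,(\delbar^*\varphi)=0 .
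\]
Therefore $\|\delbar u\|^2=(\delbar^*\delbar u,u)=0$. So $u$ is holomorphic on the compact connected manifold $X$, and hence constant.
\end{proof}

\subsection{The criterion for unobstructedness}

We can now prove the two theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm: equations}]
Let $\Phi\in\KS^1\otimes\,\fm$ solve \eqref{eq: Kuranishi}. Suppose that $\Phi$ is invariant modulo $\fm^k$, as is trivially the case for $k=1$. Since $\Phi$ has coefficients in $\fm$, the form $\delbar\Phi=-\frac12[\Phi,\Phi]$ is then invariant modulo $\fm^{k+1}$. Lemma~\ref{lem: invariant}, applied to the components of $\Phi$ in a basis of $\fm/\fm^{k+1}$, shows that $\Phi$ is invariant modulo $\fm^{k+1}$. As $\fm$ is nilpotent, $\Phi$ is invariant.

By \eqref{eq: hom}, the solutions of \eqref{eq: Kuranishi} are therefore exactly the Lie algebra homomorphisms $\Phi\colon\fgbar\to\fg\otimes\fm$. By \eqref{eq: conjugate}, setting $a_i=\Phi(\bar x_i)$ identifies these with the tuples $a\in(\fg\otimes\fm)^m$ such that $\bar r(a)=0$ for all $r\in\fh$, that is, with the $A$-points of $(Z,0)$. This identification is natural in $A$, so the claim follows from Theorem~\ref{thm: Kuranishi}.
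\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
Suppose that $\fg$ is pseudo-free and $\fg\cong\fgbar$. By \eqref{eq: pseudo-free} we can choose generators with $\fh=\fv$. Isomorphic Lie algebras satisfy the same identities, so $\fhbar=\overline\fv=\fv$. Thus the equations of $Z$ vanish identically, $Z=\fg^m$ is smooth, and $X$ is unobstructed.

Now suppose that $X$ is unobstructed. Lift a basis of $\fg/[\fg,\fg]$ to elements $x_1,\dots,x_m$, which generate $\fg$ by nilpotency. Then $\fh\subset[\ff,\ff]$, so the equations of $Z$ have no linear terms, and the Zariski tangent space of $Z$ at $0$ is all of $\fg^m$. Being smooth at $0$, the space $Z$ contains a neighbourhood of $0$ in $\fg^m$, so its polynomial equations vanish identically. In other words,
\[
\fhbar\subset\fv\subset\fh .
\]
Conjugating gives $\fh\subset\fhbar$, so the three ideals coincide. Hence $\fg$ is pseudo-free by \eqref{eq: pseudo-free}, and $\fgbar\cong\ff/\fhbar=\ff/\fh\cong\fg$ by \eqref{eq: conjugate}.
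\end{proof}

\begin{rem}\label{rem: germs}
The argument also recovers the degree bound of \cite[Theorem~4.5]{Rol11}. Take for $x_1,\dots,x_m$ a basis of the orthogonal complement of $[\fg,\fg]$. By Lemma~\ref{lem: invariant}, the harmonic elements of $\KS^1$ are the linear maps $\fgbar\to\fg$ vanishing on $[\fgbar,\fgbar]$, and evaluation at the $\bar x_i$ identifies them with $\fg^m$. For invariant $\Phi$ we then have $H\Phi=(\Phi(\bar x_1),\dots,\Phi(\bar x_m))$. So the subgerms $\Kur(X)$ and $(Z,0)$ of $(\fg^m,0)$ have the same $A$-points for all $A$, and they are equal by Krull's intersection theorem. If $\fg$ is $\nu$-step nilpotent, the equations of $Z$ have degree at most $\nu$.
\end{rem}

\begin{exam}
Suppose that $\fg$ has a basis $x_1,\dots,x_4$ whose non-trivial brackets are $[x_1,x_2]=x_3$ and $[x_1,x_3]=x_4$. The relations between the generators $x_1,x_2$ are spanned by $[\xi_2,[\xi_1,\xi_2]]$ and the brackets of length at least $4$, and the latter are identities. For $a_1=\sum s_jx_j$ and $a_2=\sum t_jx_j$ we find
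\[
[a_2,[a_1,a_2]]=t_1(s_1t_2-s_2t_1)\,x_4 .
\]
Hence $\Kur(X)$ is the singular cubic $t_1(s_1t_2-s_2t_1)=0$ in $(\IC^8,0)$; compare the $4$-dimensional example with a cubic obstruction in \cite{Rol11}.
\end{exam}

\end{document}
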